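\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\title{A sharp threshold for the Tur\'an coloring in Ramsey multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox and Wigderson proved that if enough pendant edges are added to a color-critical graph of chromatic number $k\ge4$, then the Tur\'an coloring is the unique two-coloring of a large complete graph with the fewest monochromatic copies of the resulting graph. They needed at least exponentially many edges in $k$. For the clique $K_k$, they asked whether polynomially many suffice, and they conjectured that the pendant edges may be replaced by arbitrary trees.

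We answer the question and prove the conjecture. For every connected color-critical graph on $h$ vertices with chromatic number $k\ge4$, and for trees of any shape, $O(h^2/\log k)$ added vertices suffice. For dense graphs this is best possible, and we locate the threshold up to a factor $1+o(1)$ as $k\to\infty$. For $K_k$ it equals $(1+o(1))\log(1/c(K_k))/\log k=\Theta(k^2/\log k)$, where $c(K_k)$ is the Ramsey multiplicity constant.
\end{abstract}

\section{Introduction}
\subsection{Background}
For a graph $H$ with $t$ vertices, let $m(H,n)$ be the least number of monochromatic labeled copies of $H$ in a red/blue coloring of $E(K_n)$. The limit $c(H)=\lim_{n\to\infty}m(H,n)/n^t$ is the \emph{Ramsey multiplicity constant} of $H$. A random coloring gives $c(H)\le 2^{1-e(H)}$. Goodman \cite{Go} showed that equality holds for the triangle. Erd\H os \cite{Er} conjectured equality for all cliques, and Burr and Rosta \cite{BR} for all graphs. Thomason \cite{Th} and Sidorenko \cite{Si} found counterexamples.

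Fox \cite{Fo} observed that a very different coloring can do far better. In the \emph{Tur\'an coloring} with $k-1$ parts, the vertices are split as evenly as possible, edges inside parts are red, and all other edges are blue. If $H$ is connected and $\chi(H)=k$, this coloring shows that $c(H)\le(k-1)^{1-t}$. Following Fox and Wigderson \cite{FW}, we call such a graph $H$ a \emph{bonbon} if for all large $n$ this is the only coloring attaining $m(H,n)$, up to isomorphism and exchanging the colors. A graph is \emph{$k$-critical} if it has chromatic number $k$ and some edge whose removal lowers the chromatic number.

The main theorem of \cite{FW} states that if $k\ge4$ and $H$ is obtained from a connected $k$-critical graph on $h$ vertices by adding pendant edges, then $H$ is a bonbon provided that
\[
t\ge(1000kh)^{10}h^{10k}.
\]
Criticality and the condition $k\ge4$ are both needed \cite{FW}. Hyde, Lee, and Noel \cite{HLN} extended the theorem to an off-diagonal setting, again for pendant edges and with a weaker bound on $t$.

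Two problems on the scope of the theorem were posed in \cite[Section 5.3]{FW}. The first is to find the true bound on $t$, and in particular to decide whether a polynomial in $k$ suffices for $K_k$. The second concerns the \emph{$(k,t)$-generalized lollipops}, which are the $t$-vertex graphs obtained by attaching trees to $K_k$. Conjecture 5.4 of \cite{FW} asserts that all of them are bonbons when $k\ge4$ and $t$ is large in terms of $k$. Conjecture 5.5 is the special case of a single path.

\subsection{Our results}
Let $H_0$ have vertices $u_1,\dots,u_h$. We say that $H$ is \emph{obtained from $H_0$ by attaching trees} if it is formed by identifying each $u_i$ with the root of a tree $T_i$. The trees are otherwise disjoint, and may be trivial.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\ge4$, let $H_0$ be a connected $k$-critical graph on $h$ vertices, and let $H$ be a $t$-vertex graph obtained from $H_0$ by attaching trees. Put
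\[
t_*=\frac{\log(1/c(H_0))}{\log(k-1)}.
\]
\begin{enumerate}
\item[(a)] If $t\le t_*$, then $H$ is not a bonbon.
\item[(b)] If $t\ge t_*+Ch^2\,\dfrac{\log\log k}{(\log k)^2}$, then $H$ is a bonbon. In particular, $c(H)=(k-1)^{1-t}$.
\end{enumerate}
\end{thm}

Part (a) is immediate, since then $c(H)\le c(H_0)\le(k-1)^{-t}$. Part (b) says that for dense $H_0$ this is essentially the only obstruction. Indeed, $4^{-h^2}\le c(H_0)\le2^{1-e(H_0)}$ (see \cite[Lemma 2.2]{FW} for the lower bound), so we obtain the following.

\begin{cor}
In the setting of Theorem \ref{thm:main}, $H$ is a bonbon whenever $t\ge C'h^2/\log k$, where $C'$ is an absolute constant. If $e(H_0)=\Omega(h^2)$, this is tight up to the constant, and the threshold is $(1+o(1))t_*$ as $k\to\infty$.
\end{cor}

Such dense graphs exist for all $h\ge k$: add one edge to the balanced complete $(k-1)$-partite graph on $h$ vertices. The case $H_0=K_k$ settles both problems above.

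\begin{cor}
Conjectures 5.4 and 5.5 of \cite{FW} are true. Moreover, the least $t_0$ such that every $(k,t)$-generalized lollipop with $t\ge t_0$ is a bonbon satisfies
\[
t_0=\left(1+O\left(\frac{\log\log k}{\log k}\right)\right)\frac{\log(1/c(K_k))}{\log k}.
\]
The same estimate holds if only pendant edges, or only a single path, may be attached.
\end{cor}

By Conlon's lower bound on $c(K_k)$ \cite{Co}, for large $k$ the threshold lies between $0.49k^2/\log_2k$ and $1.13k^2/\log_2k$.

\subsection{Outline and notation}
As in \cite{FW}, we show that an optimal coloring is close to the Tur\'an coloring and then remove the errors. The argument of \cite{FW} counts pendant edges by vertex degrees. We replace the degree by an \emph{effective degree} adapted to the trees, which we control with a random walk in Section \ref{sec:lemmas}. Sections \ref{sec:bounded} and \ref{sec:large} prove stability for bounded and for large $k$. For large $k$ the usual supersaturation and stability theorems lose too much, and we use a weighted local search instead. Section \ref{sec:exact} proves Theorem \ref{thm:main}(b), and Section \ref{sec:remarks} discusses what remains open.

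Logarithms are natural unless a base is shown. We write $q=k-1$, $L=\log q$ and $s=t-h$. Since $h>q\ge L^2$, the hypothesis of Theorem \ref{thm:main}(b), with $C\ge100$, gives
\begin{equation}\label{eq:s}
s\ge \frac{Ch^2}{7L^2}\ge\frac{Ch}{7}.
\end{equation}
Let $V=V(K_n)$, where $n$ is large in terms of $H$. Integrals are taken with respect to the uniform probability measure $\mu$ on $V$. A \emph{kernel} is a symmetric function $G:V^2\to[0,1]$, and $R,B$ are the indicators of the two colors. We put
\[
d_G(x,S)=\int_SG(x,y)\,d\mu(y),\qquad d_G(x)=d_G(x,V),\qquad e_G(S,T)=\int_Sd_G(x,T)\,d\mu(x).
\]
The \emph{red density} between $S$ and $T$ is $e_R(S,T)/(\mu(S)\mu(T))$. The kernel $G[S]$ equals $G$ on $S^2$ and vanishes elsewhere, and $\tau(F,G)=\int\prod_{ij\in E(F)}G(x_i,x_j)$ is the homomorphism density of $F$. Comparison with the Tur\'an coloring shows that an optimal coloring satisfies
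\begin{equation}\label{eq:ub}
\tau(H,R)+\tau(H,B)\le q^{1-t}+O_H(1/n)\le2q^{1-t}.
\end{equation}
Until Section \ref{sec:exact} we suppress terms of size $O_H(1/n)$, which never affect our inequalities. Implied constants without a subscript are absolute.

\section{General lemmas}\label{sec:lemmas}
\subsection{Counting trees}
For a kernel $G$ and a rooted tree $T$, let $f_T(x)$ be the density of $T$ in $G$ with the root sent to $x$. Thus $f_T(x)=\prod_{T'}\int G(x,y)f_{T'}(y)\,d\mu(y)$, where $T'$ runs over the subtrees rooted at the children of the root. The \emph{effective degree} of $x$ is
\[
\phi_G(x)=\Big(\prod_{i=1}^hf_{T_i}(x)\Big)^{1/s}.
\]
It is monotone in $G$, and it equals $d_G(x)$ when only pendant edges are attached.

The \emph{$\theta$-core} of $G$ is the largest set $S$ with $d_G(x,S)\ge\theta$ for all $x\in S$. On the core we have $f_T\ge\theta^{e(T)}$ for every $T$, so $\phi_G\ge\theta$. The core is reached by repeatedly deleting a vertex of degree less than $\theta$. Hence every vertex outside the core has degree less than $\theta$ into it, and $e_G(V,V)-e_G(S,S)\le2\theta$.

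\begin{lem}\label{lem:sym}
If $F$ is a vertex-transitive graph containing $H_0$, then
\[
\tau(H,G)\ge\int\prod_{ij\in E(F)}G(x_i,x_j)\prod_{i\in V(F)}\phi_G(x_i)^{s/v(F)}.
\]
\end{lem}
\begin{proof}
For every automorphism $\sigma$ of $F$ we have $\tau(H,G)\ge\int\prod_{ij\in E(F)}G(x_i,x_j)\prod_{i=1}^hf_{T_i}(x_{\sigma(u_i)})$. Average over $\sigma$ and apply the AM--GM inequality.
\end{proof}

The next lemma is a localized form of the entropy proof that trees satisfy Sidorenko's inequality (see e.g.\ \cite{Sz}). Its point is that $S$ is arbitrary.

\begin{lem}\label{lem:walk}
Let $G$ be a kernel, $d=d_G$, $\phi=\phi_G$, and $S\subseteq V$. There is a function $\xi:V\to[0,1]$ such that
\[
\int\xi d=\int_Sd\qquad\text{and}\qquad\int_Sd\log\phi\ge\int\xi\,d\log d.
\]
Consequently, the following hold.
\begin{enumerate}
\item[(a)] $\int_Sd\log(q\phi)\ge\int_Sd-1/q$. If $G=G[S]$, then $1/q$ may be replaced by $\mu(S)/q$.
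\item[(b)] If $d\le D$ everywhere, then $\int_Sd\log\phi\ge\int_Sd\log d+\int_{V\setminus S}d\log(d/D)$.
\end{enumerate}
\end{lem}
\begin{proof}
Discard the vertices with $d=0$, setting $\xi=0$ on them. Let $Pf(x)=d(x)^{-1}\int G(x,y)f(y)\,d\mu(y)$. By Jensen's inequality, $\log f_T\ge\sum_{T'}(\log d+P\log f_{T'})$. By induction, $\log f_T\ge\sum_{j\ge0}n_jP^j\log d$, where $n_j$ counts the vertices of $T$ at depth $j+1$. Therefore $\log\phi\ge Q\log d$ for a convex combination $Q$ of powers of $P$. The operator $Q$ is an averaging operator, and it is self-adjoint for the measure with density $d$. So $\xi=Q1_S$ has the required properties.

Part (a) follows from $x\log(qx)\ge x-1/q$. Part (b) follows from $\xi\,d\log(d/D)\ge d\log(d/D)$.
\end{proof}

\subsection{Colorings in which one color is sparse}
We often use the bound $\sum_{j\le\alpha N}\binom Nj\le\exp(O(\alpha\log(1/\alpha))N)$ for $\alpha\le1/2$, and the Erd\H os--Szekeres bound $r(a,b)\le\binom{a+b}a$ on Ramsey numbers. The following is a counting version of a theorem of Erd\H os and Szemer\'edi \cite{ES}, with their proof.

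\begin{lem}\label{lem:ES}
Let $1/h\le p\le1/100$, and let $Z$ be a sufficiently large set in which one color has density at most $p$. Then $h$ independent uniform vertices of $Z$ form a monochromatic clique with probability at least $\exp(-O(p\log(1/p))h^2)$.
\end{lem}
\begin{proof}
Say red is sparse. Sample $K=\lceil\exp(C_0p\log(1/p)h)\rceil$ vertices, where $C_0$ is a large constant, so that $K\ge100h$. With probability at least $1/3$ they are distinct and span red density at most $2p$. It suffices to find a monochromatic $K_h$ in every such sample, since the probability in question is then at least $K^{-h}/3$.

At least $K/2$ sampled vertices have at most $4pK$ red neighbors in the sample. Let $I$ be a largest blue clique among them, and assume $|I|<h$. At least $K/5$ of them lie outside $I$ and have at most $16ph$ red neighbors in $I$. Of these, at least $K\exp(-O(p\log(1/p))h)$ have the same red neighborhood $J$ in $I$. They span no blue clique larger than $J$, as such a clique could replace $J$ in $I$. By the Erd\H os--Szekeres bound they span a red $K_h$.
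\end{proof}

\begin{lem}\label{lem:multi}
There is a constant $C_1$ such that the following holds. Let $0<\delta\le1/128$ and $K=\lceil4h\exp(C_1\delta\log(1/\delta)h)\rceil$. Let $W_1,\dots,W_r$ be disjoint nonempty sets whose pairwise red densities sum to at most $\delta$, and let $c_1+\dots+c_r\le h$.
\begin{enumerate}
\item[(a)] If all $|W_j|\ge K$, there is a blue complete multipartite graph with $c_j$ vertices in $W_j$.
\item[(b)] If $c_j$ independent uniform vertices are chosen from each $W_j$, then all edges between different parts are blue with probability at least $K^{-h}/2$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume all $c_j\ge1$. We prove (a) under the weaker assumption that the densities sum to at most $2\delta$. Then (b) follows by sampling $K$ vertices from each part and using Markov's inequality.

For $v\in W_i$, let $\rho(v)$ be the sum over $j\ne i$ of the fraction of $W_j$ that is red to $v$. Let $\rho_i$ be the mean of $\rho$ on $W_i$, so that $\sum\rho_i\le4\delta$. We successively choose sets $A_j\subseteq W_j$ of size $2c_j$ on which $\rho\le4\rho_j$. Given $A_1,\dots,A_{j-1}$, let $\lambda_j(y)$ be the sum over $i<j$ of the fraction of $A_i$ that is red to $y$, and let $\bar\lambda_j$ be its mean on $W_j$. Double counting gives
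\[
\bar\lambda_1+\dots+\bar\lambda_j\le\sum_{i<j}4\rho_i\le16\delta.
\]
At least half of the vertices $y\in W_j$ satisfy $\rho(y)\le4\rho_j$ and $\lambda_j(y)\le4\bar\lambda_j$. Each of them is red to at most a $64\delta$ fraction of the at most $2h$ vertices already chosen. So $2c_j$ of them have the same red neighbors among those vertices, and these form $A_j$.

Finally, delete from each $A_i$ the vertices with a red neighbor in a later set. This removes at most a fraction $4\sum_j\bar\lambda_j\le1/2$ of $A_i$.
\end{proof}

\section{Stability for bounded chromatic number}\label{sec:bounded}
Given disjoint sets $X_1,\dots,X_q$, call a pair of vertices in their union \emph{miscolored} if it is blue and lies in one set, or red and joins two sets. This section and the next prove the following.

\begin{prop}\label{prop:stab}
For every $\delta_0>0$ there is a $C$ such that the following holds, with $\delta=\delta_0/L^2$. Let $H$ be as in Theorem \ref{thm:main}(b), and take a coloring satisfying \eqref{eq:ub}. After possibly exchanging the colors, there are disjoint sets $X_1,\dots,X_q$ with union $X$ such that $\mu(V\setminus X)\le\delta/q$, each $|\mu(X_i)-1/q|\le\sqrt\delta/q$, and the miscolored ordered pairs have measure at most $\delta/q^2$.
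\end{prop}

Section \ref{sec:large} covers all $q\ge q_0(\delta_0)$ with $C=100$. Here we therefore fix $q\ge3$ and let $o(1)$ refer to the limit $s/h^2\to\infty$. It suffices to show that the coloring differs from a Tur\'an coloring on $o(n^2)$ edges. Put $\eta=h/\sqrt s=o(1)$, and let
\[
S_R=\{x:\phi_R(x)>e^\eta/q\},\qquad S_B=\{x:\phi_B(x)>e^\eta/q\}.
\]

\begin{claim}\label{cl:fewK}
We have $\tau(K_k,B[S_B])=o(1)$ and $\mu(S_R\cap S_B)=o(1)$. Moreover, $e_R(Z,Z)\ge\mu(Z)^2/q-o(1)$ for all $Z\subseteq S_B$. The same holds with the colors exchanged.
\end{claim}
\begin{proof}
Let $F$ be the complete $k$-partite graph with parts of size $h$. Lemma \ref{lem:sym} and \eqref{eq:ub} give $\tau(F,B[S_B])\le e^{-\eta s}$, and $\eta s/h^2\to\infty$. Nikiforov \cite{Ni} proved that for fixed $k$ and $\alpha>0$, every large $K$-vertex graph with at least $\alpha K^k$ copies of $K_k$ contains a complete $k$-partite graph with parts of size $\Omega_{k,\alpha}(\log K)$. Suppose $\tau(K_k,B[S_B])\ge\alpha$. Applying this theorem to a random sample of $\exp(O_{k,\alpha}(h))$ vertices gives $\tau(F,B[S_B])\ge\exp(-O_{k,\alpha}(h^2))$, a contradiction. The other assertions follow from the first by Ramsey's theorem and by supersaturation \cite{ErSi}.
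\end{proof}

We next show that one of the two sets is large.

\begin{claim}\label{cl:rough}
After possibly exchanging the colors, $a=\mu(S_B)$ satisfies $a(1-a)\le0.1+o(1)$ and $a\ge0.88$.
\end{claim}
\begin{proof}
Let $\zeta(x)=x(1-1.6\log(qx))$. Apply Lemma \ref{lem:walk} to $R$ and $V\setminus S_R$. The resulting function $\xi$ has $\int\xi d_R\log(qd_R)\le\eta$, so
\[
e_R(V\setminus S_R,V)=\int\xi d_R\le\int\zeta(d_R)_++o(1).
\]
The same holds for blue. The function $\zeta$ is concave with maximum $1.6e^{-3/8}/q<1.1/q$. Also $\zeta(x)+\zeta(1-x)\le1-1.6\log(q/2)<1.1/q$ for $q\ge3$. Hence $\zeta(x)_++\zeta(1-x)_+\le1.1/q$.

Let $a'=\mu(S_R)$ and $a_0=\mu(V\setminus(S_R\cup S_B))$, and assume $a\ge a'$. By Claim \ref{cl:fewK}, up to $o(1)$ terms,
\[
a_0+aa'+\frac{a^2+a'^2}q\le e_R(V\setminus S_R,V)+e_B(V\setminus S_B,V)\le\frac{1.1}q.
\]
Since $q\ge3$ and $a^2+a'^2\ge1-2(a_0+aa')-o(1)$, we get $a_0+aa'\le0.1+o(1)$. Thus $a(1-a)\le0.1+o(1)$ and $a\ge0.45-o(1)$, which force $a\ge0.88$.
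\end{proof}

Let $\theta=e^{2\eta}/q$, let $S\subseteq S_B$ be the blue $\theta$-core, and let $\sigma=\mu(S)$.

\begin{claim}
$\sigma\ge0.8$.
\end{claim}
\begin{proof}
Otherwise we can delete a set of measure $p=0.08$ from $S_B$, one vertex at a time, so that each deleted vertex has blue degree less than $\theta$ into what remains. Applying Claim \ref{cl:fewK} to the final set gives
\[
e_R(S_B,S_B)\ge2p(a-1/q)-p^2+(a-p)^2/q-o(1).
\]
On the other hand, $\phi_R\le e^\eta/q$ on all but $o(1)$ of $S_B$. So Lemma \ref{lem:walk}(a), applied to $R[S_B]$, gives $e_R(S_B,S_B)\le a/q+o(1)$. As $q\ge3$, it follows that $p(4a-2-2p)\le a(1-a)+o(1)$. The left side exceeds $0.108$, contradicting Claim \ref{cl:rough}.
\end{proof}

\begin{claim}
$\sigma=1-o(1)$ and $e_R(V,V)\le1/q+o(1)$.
\end{claim}
\begin{proof}
Every $y\notin S$ has $d_R(y,S)\ge D_0:=\sigma-\theta$. Let $G\le R$ agree with $R$ on $S^2$ and vanish on $(V\setminus S)^2$, with the edges from each $y\notin S$ to $S$ scaled so that $d_G(y)=D_0$. All degrees in $G$ are at most $D=1-\theta$. By Lemma \ref{lem:walk}(b) and $x\log(qx)\ge x-1/q$,
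\[
o(1)\ge\int_Sd_G\log(q\phi_G)\ge\Big[e_R(S,S)-\frac{\sigma^2}q\Big]+(1-\sigma)\Big[D_0\Big(1+\log\frac{D_0}D\Big)-\frac\sigma q\Big].
\]
The first bracket is at least $-o(1)$. Since $D_0/D\ge0.7-o(1)$, the second is at least $0.64(\sigma-\frac13)-\frac\sigma3\ge0.03$. Both assertions follow.
\end{proof}

The blue graph now has density at least $1-1/q-o(1)$ and contains $o(n^k)$ copies of $K_k$. By the graph removal lemma and the Erd\H os--Simonovits stability theorem, it differs from the Tur\'an graph on $o(n^2)$ edges. This proves Proposition \ref{prop:stab} for fixed $q$.

\section{Stability for large chromatic number}\label{sec:large}
\subsection{Choices of parameters and first bounds}
Throughout this section $q$ is sufficiently large in terms of $\delta_0$, and $C\ge100$. We use $h>q$ and $s\ge h^2/L^2$ freely. Set
\[
\theta=L^{-20},\qquad\gamma=L^{-3},\qquad b=\lceil2L^9\rceil,\qquad M=\lceil h/L^6\rceil,\qquad N=\lceil\exp(h/L^4)\rceil.
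\]
Let $V_R$ and $V_B$ be the red and blue $\theta$-cores, and assume $\mu(V_B)\ge\mu(V_R)$. The following claim is the only place where $t_*$ is used.

\begin{claim}\label{cl:cores}
We have $\tau(H_0,B[V_B])\le e^{-h^2/L}$, $\mu(V_B)\ge1-9\theta$, and $e_R(V,V)\le3\theta$.
\end{claim}
\begin{proof}
The hypothesis on $t$ and the bound $c(H_0)\ge4^{-h^2}$ give
\[
t\log(q\theta)=tL\Big(1-\frac{20\log L}L\Big)\ge\log\frac1{c(H_0)}+\frac{2h^2}L.
\]
By \eqref{eq:ub}, $\tau(H_0,B[V_B])\le2q^{1-t}\theta^{-s}\le c(H_0)\theta^he^{-h^2/L}$, and likewise for red. The definition of $c(H_0)$ now shows that $\mu(V_R\cap V_B)<\theta$, so $\mu(V_R)\le(1+\theta)/2$. Counting the pairs in $(V\setminus V_R)\times(V\setminus V_B)$ by color gives $(1-\mu(V_R))(1-\mu(V_B))\le4\theta$. Hence $\mu(V_B)\ge1-9\theta$ and $\mu(V_R)\le10\theta$. Finally, $e_R(V,V)\le2\theta+\mu(V_R)^2\le3\theta$.
\end{proof}

Put $\Phi=\log(q\phi_R)$ and $g=e^{s\Phi/h}$. Lemma \ref{lem:sym} with $F=K_h$ gives
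\begin{equation}\label{eq:g}
\int\prod_{i<j}R(x_i,x_j)\prod_{i=1}^hg(x_i)\le2q^{1-h}.
\end{equation}
Suppose that $\Phi\ge\lambda$ on a set $Z\subseteq V_B$, where $0<\lambda\le1$. By \eqref{eq:g} and Claim \ref{cl:cores}, we have $\tau(K_h,R[Z])+\tau(K_h,B[Z])\le2e^{-\lambda h^2/L^2}$. Suppose also that $\mu(Z)\ge q^{-10}$ and that one color has density at most $p$ in $Z$, where $1/h\le p\le1/100$. Then Lemma \ref{lem:ES} yields
\begin{equation}\label{eq:sparse}
\lambda=O\big(L^2p\log(1/p)+L^3/h\big).
\end{equation}

For $U\subseteq V$, define
\[
z_U(x)=q\,d_R(x,U),\qquad\Delta(U)=\mu(V\setminus U)+\int_U(z_U-1).
\]
Thus $\Delta(V)=0$ for the Tur\'an coloring. We will use the sets
\begin{gather*}
S_0=\{x\in V_B:\Phi(x)\le L^{-5}\},\qquad S=\{x\in V_B:\Phi(x)\le1/L\},\qquad E=V\setminus S,\\
E_0=\{y\in E:d_R(y,S)\le3/q\},\qquad S'=\{x\in S_0:d_R(x,E_0)\le q^{-1/2}\mu(E_0)\}.
\end{gather*}

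\begin{claim}\label{cl:S0}
We have $\mu(S_0)\ge1-2L^{-5}$, $\Delta(S')\le5L^{-5}$, and $E_0\subseteq V_B$.
\end{claim}
\begin{proof}
If $V_B\setminus S_0$ had measure at least $L^{-5}$, its red density would be at most $3L^{-10}$, contradicting \eqref{eq:sparse} with $\lambda=L^{-5}$. This proves the first bound. Markov's inequality gives $\mu(S_0\setminus S')\le3q^{-1/2}$. Lemma \ref{lem:walk}(a), applied to $R[S']$, gives $\int_{S'}(z_{S'}-1)\le L^{-5}\int_{S'}z_{S'}$, which is therefore at most $2L^{-5}$. This proves the second bound. A vertex outside $V_B$ has blue degree less than $\theta$ into $S$, so it is not in $E_0$.
\end{proof}

We now pass to a sample that contains no blue $H_0$ at all. Let $w_U$ be $z_U$ rounded up to a multiple of $q^{-2}$. Let $\mathcal P$ be the partition of $V$ generated by $S,S',E_0$ and the level sets of $w_S$ and $w_{S'}$. It has at most $q^7$ parts. For $I\subseteq V$, an \emph{$I$-cell} is a maximal subset of $V\setminus I$ whose vertices lie in one part of $\mathcal P$ and have the same red neighbors in $I$. A cell is \emph{large} if its measure is at least $N^{-1/10}$.

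\begin{claim}\label{cl:sample}
There is a set $\Omega$ of $N$ vertices with the following properties.
\begin{enumerate}
\item[(i)] There is no blue $H_0$ in $\Omega\cap V_B$, and no red $K_h$ in $\Omega\cap\{\Phi>1/L\}$.
\item[(ii)] If $I\subseteq\Omega$ and $|I|\le h^2$, then every large $I$-cell contains at least $N^{1/2}$ vertices of $\Omega$. Moreover, restricting to $\Omega$ changes the red density between two large $I$-cells, possibly equal, by at most $N^{-1/30}$.
\end{enumerate}
\end{claim}
\begin{proof}
Choose $N$ independent uniform vertices. The expected number of copies violating (i) is at most $N^h(e^{-h^2/L}+e^{-h^2/L^3})\le1/4$.

For (ii), fix the positions of the vertices of $I$ in the sample, condition on these vertices, and fix two cells. By the bounded differences inequality, the sample estimates the measures of the cells and of the red pairs between them to within $N^{-1/4}$, except with probability $\exp(-\Omega(\sqrt N))$. There are $\exp(O(h^3))$ choices in all, and $\sqrt N$ grows faster than any power of $h$. A union bound completes the proof.
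\end{proof}

\subsection{A local search}
We look for a blue complete multipartite graph in $\Omega$ that no exchange of vertices can improve. Exchanges of this kind go back to work on the Erd\H os--Stone theorem \cite{CS}, and weighting vertices by their degrees is familiar from the Caro--Wei bound. The particular weights below are chosen to force near-equality in several inequalities at once.

Fix $U\in\{S,S'\}$, and write $z=z_U$, $w=w_U$ and $\Delta=\Delta(U)$. Let
\[
\psi(a)=\frac{a(3-a)}2,\qquad\omega(w)=\begin{cases}e^{1-w}&w\le3,\\0&w>3,\end{cases}\qquad\kappa(w)=\omega(w)-2+w.
\]
On $[0,3]$ we have $w\omega(w)\le1-(w-1)^2/10$ and $\kappa(w)\ge(w-1)^2/4$. For $w>3$ we have $\kappa(w)\ge w/3$.

A \emph{frame} is a family of disjoint nonempty \emph{classes} $A_i\subseteq\Omega\cap U$ of size at most $M$, such that all edges between different classes are blue and $w$ takes a constant value $w_i\le3$ on $A_i$. Its \emph{value} is $\sum_i\omega_i\psi(a_i)$, where $\omega_i=\omega(w_i)$ and $a_i=|A_i|/M$. Fix a frame of maximum value, and let $I$ be the union of its classes.

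We collect the classes into \emph{groups}. Each class with $a_i\ge\gamma$ is a group by itself. The other classes are merged greedily into groups of between $\gamma M$ and $2\gamma M$ vertices, leaving fewer than $\gamma M$ vertices over. Let $\nu$ be the number of groups. The quantity $\psi(a)(1+\frac{1-a}2)=a(3-a)^2/4$ is at most $\min(1,9a/4)$ on $[0,1]$, so
\begin{equation}\label{eq:groups}
\sum_i\psi(a_i)\Big(1+\frac{1-a_i}2\Big)\le\nu+3\gamma.
\end{equation}
Fix a proper $(q+1)$-coloring of $H_0$. A color class of size $c$ fits into $\lceil c/(\gamma M)\rceil$ groups, and $h/(\gamma M)\le b$. Therefore:
\begin{equation}\label{eq:embed}
\text{the subgraph of $H_0$ spanned by any $\nu-b$ or fewer color classes has a blue copy in $I$.}
\end{equation}
In particular $\nu\le q+b$, and $|I|\le2qM\le h^2$.

For $y\in U$, let $\rho_i(y)$ be the fraction of $A_i$ that is red to $y$. Deleting the red neighbors of $y$ lowers the value of the frame by
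\[
\ell(y)=\sum_i\omega_i\big(\psi(a_i)-\psi(a_i(1-\rho_i))\big)=\sum_i\omega_i\Big(\rho_i\psi(a_i)-\tfrac12a_i^2\rho_i(1-\rho_i)\Big).
\]
Since $\psi'\ge1/2$ and $\omega_i\ge e^{-2}$, a vertex with $\ell(y)\le3$ has at most $45M$ red neighbors in $I$. Such vertices occupy at most $q^{O(M)}=\exp(O(h/L^5))$ cells. Hence
\begin{equation}\label{eq:small}
\mu\{y\in U:\ell(y)\le3\text{ and the $I$-cell of $y$ is not large}\}\le N^{-1/20}.
\end{equation}

\begin{claim}\label{cl:frame}
Let $\Delta^*=\Delta+(\nu-q+5\gamma)/q$. Then
\[
\frac\gamma q+\int_U|\ell-\omega(w)|+\int_U\kappa(w)+\frac12\int_U\sum_i\omega_ia_i^2\rho_i(1-\rho_i)+\frac1{10q}\sum_i\psi(a_i)\big((w_i-1)^2+1-a_i\big)\le\Delta^*.
\]
\end{claim}
\begin{proof}
Suppose $y$ lies in a large cell and $\ell(y)<\omega(w(y))$. Delete the red neighbors of $y$, and add $M$ vertices of $\Omega$ from its cell as a new class. This increases the value, which is impossible. By \eqref{eq:small}, it follows that $\int_U|\ell-\omega(w)|\le\int_U(\ell-\omega(w))+6N^{-1/20}$.

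Every vertex of $A_i$ has red degree at most $w_i/q$ into $U$, so $\int_U\rho_i\le w_i/q$. With \eqref{eq:groups}, this gives
\begin{align*}
\int_U\ell+\frac12\int_U\sum_i\omega_ia_i^2\rho_i(1-\rho_i)&\le\frac1q\sum_iw_i\omega_i\psi(a_i)\\
&\le\frac{\nu+3\gamma}q-\frac1{10q}\sum_i\psi(a_i)\big((w_i-1)^2+1-a_i\big).
\end{align*}
Finally, $\int_U(2-z)=1-\Delta$, so $\int_U\omega(w)\ge1-\Delta-q^{-2}+\int_U\kappa(w)$. Combine these bounds, using $q^{-2}+6N^{-1/20}\le\gamma/q$.
\end{proof}

Our first application shows that almost every vertex outside $S$ sends many red edges into $S$.

\begin{claim}\label{cl:E0}
$\mu(E_0)\le q^{-2}$.
\end{claim}
\begin{proof}
Take $U=S'$. Claims \ref{cl:S0} and \ref{cl:frame} give $\nu\ge q(1-5L^{-5})-1$. Apply \eqref{eq:embed}, omitting the smallest color classes. We find a blue copy $I_0\subseteq\Omega\cap S'$ of $H_0$ with at most $6L^{-5}h$ vertices removed.

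By the definition of $S'$, at least half the vertices of $E_0$ have at most $2q^{-1/2}h$ red neighbors in $I_0$. They occupy at most $q^7\exp(O(hLq^{-1/2}))$ of the $I_0$-cells. If $\mu(E_0)>q^{-2}$, one of these cells is large. It contains at least $N^{1/2}$ vertices of $\Omega$, and these span no red $K_h$, because $\Phi>1/L$ on $E_0$. By the Erd\H os--Szekeres bound they span a blue clique with at least $7L^{-5}h$ vertices. Use this clique both to replace its red neighbors in $I_0$ and to supply the missing vertices. This gives a blue $H_0$ in $\Omega\cap V_B$, a contradiction.
\end{proof}

\subsection{Finding the parts}
From now on $U=S$. Let $\eps_0$ be a small absolute constant, and let $0<\eps\le\eps_0$. Call a class \emph{standard} if $a_i\ge1-\eps$ and $|w_i-1|\le\eps$. Call $y\in S$ \emph{$\eps$-typical} if its $I$-cell is large and each of
\[
|w(y)-1|,\qquad|\ell(y)-\omega(w(y))|,\qquad\sum_{i\text{ nonstandard}}a_i\rho_i(y),\qquad\sum_{i\text{ standard}}\rho_i(y)(1-\rho_i(y))
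\]
is at most $\eps$. This property depends only on the cell of $y$.

\begin{claim}\label{cl:typical}
The vertices of $S$ that are not $\eps$-typical have measure $O(\Delta^*/\eps^3)$. Every $\eps$-typical cell has a standard \emph{home class} $A_i$, outside of which its vertices have only $O(\eps M)$ red neighbors in $I$. The blue density between two $\eps$-typical cells with the same home, possibly equal, is at most $q^{-100}$.
\end{claim}
\begin{proof}
By Claim \ref{cl:frame}, the nonstandard classes have $\sum a_i\le10q\Delta^*/\eps^2$. Also $\int_S\rho_i\le3/q$. The first assertion now follows from Claim \ref{cl:frame}, \eqref{eq:small} and Markov's inequality.

A typical vertex $y$ has $\ell(y)=1+O(\eps)$. Hence, summing over standard classes, both $\sum\rho_i(y)$ and $\sum\rho_i(y)^2$ equal $1+O(\eps)$. So some standard class has $\rho_i(y)\ge1-O(\eps)$, and this class is the home.

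Suppose two cells with home $A_i$ had a blue $K_{M,M}$ between their vertices in $\Omega$. Delete $A_i$ and their other red neighbors in $I$, losing value at most $1+O(\eps)$. Then add the two sides of the $K_{M,M}$ as classes, gaining $2-O(\eps)$. This contradicts maximality. By the K\H ov\'ari--S\'os--Tur\'an theorem, a $K_{M,M}$-free bipartite graph with both sides of size at least $N^{1/2}$ has density at most $3N^{-1/(2M)}\le3e^{-L^2/4}$. Claim \ref{cl:sample}(ii) transfers this bound to the cells.
\end{proof}

Let $X$ be the set of $\eps_0$-typical vertices, and let $X_i$ consist of those with home $A_i$. At most $\nu$ of the $X_i$ are nonempty, and each has blue density at most $q^{-100}$. We now feed this structure back into the count of red copies of $H$.

\begin{claim}\label{cl:boot}
$\Delta^*+\mu(E)\le4(\nu-q+6\gamma)/q$.
\end{claim}
\begin{proof}
We bound $\int_Sz\Phi$ in two ways. Let $z'=z_E$. Lemma \ref{lem:walk}(a), applied to $R$, gives
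\[
\int_S(z+z')\Phi\ge\int_S(z+z')-1=\Delta-2\mu(E)+\int_Sz'.
\]
We have $\Phi\le1/L$ on $S$, and $\int_Sz'\ge3(\mu(E)-q^{-2})$ by Claim \ref{cl:E0}. Thus
\begin{equation}\label{eq:lower}
\int_Sz\Phi\ge\Delta+\tfrac12\mu(E)-3q^{-2}.
\end{equation}

For the upper bound, Claims \ref{cl:frame} and \ref{cl:typical} and the properties of $\kappa$ give
\[
\int_{S\setminus X}z\le3\mu(S\setminus X)+3\int_S\kappa(w)=O(\Delta^*),\qquad\int_X(z-1)^2=O(\Delta^*).
\]
So $\int_{S\setminus X}z\Phi\le O(\Delta^*/L)$. We will show that
\begin{equation}\label{eq:upper}
\int_Xz\Phi\le\frac{L^2}q\,O\Big(\Delta^*+\mu(E)+\frac bq\Big).
\end{equation}

First suppose $h\ge q^4$. If $X_i\cap\{\Phi>q^{-2}\}$ had measure at least $q^{-10}$, its blue density would be below $p=q^{-4}$, contradicting \eqref{eq:sparse}. Since $z\le2$ on $X$, we get $\int_Xz\Phi\le O(q^{-2})$, which implies \eqref{eq:upper}.

Now suppose $h<q^4$. Let $\tilde g=\min(g,q^{10})$ and $\alpha_i=\int_{X_i}\tilde g$. If $\alpha_i\ge1/q$, sample $h$ independent vertices of $X_i$ with density $\tilde g/\alpha_i$. Each pair is blue with probability at most $q^{-78}$, so the vertices form a red clique with probability at least $1/2$. By \eqref{eq:g}, $\alpha_i^h\le4q^{1-h}$. In either case $\alpha_i\le(1+3L/h)/q$, and hence $\int_X\tilde g\le1+O(b/q)$.

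In particular, $X'=X\cap\{g\le q^{10}\}$ contains all of $X$ except a set of measure $2q^{-10}$, on which $z\Phi\le2$. On $X'$ we use the inequality
\[
z\log g\le g+z\log z-z\le g-1+(z-1)^2.
\]
It gives
\[
\frac sh\int_{X'}z\Phi\le1+O(b/q)-\mu(X')+O(\Delta^*)=O\Big(\Delta^*+\mu(E)+\frac bq\Big).
\]
As $h/s\le L^2/q$, this proves \eqref{eq:upper}.

Comparing the upper bounds with \eqref{eq:lower}, we find that $\Delta+\frac12\mu(E)\le\frac12\Delta^*+\frac14\mu(E)+\gamma/q$. Add $(\nu-q+5\gamma)/q$ to both sides and rearrange.
\end{proof}

It remains to improve the bound $\nu\le q+b$. The difficulty is that some color classes of $H_0$ may be too large to fit in a group.

\begin{claim}\label{cl:nu}
$\nu\le q$.
\end{claim}
\begin{proof}
Suppose $\nu\ge q+1$, and let $\eps=L^{-13}$. Claim \ref{cl:boot} gives $\Delta^*+\mu(E)=O(b/q)$, so the $\eps$-typical vertices have measure at least $0.9$. Each of them has red degree at most $2/q$ into $S$. Choose $b$ of them independently at random, and let $W_1,\dots,W_b$ be their cells. The expected red density between two of these cells is at most $3/q$. So for some choice the pairwise red densities sum to at most $q^{-1/2}$. The cells are then distinct, since each is almost entirely red.

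By Claim \ref{cl:sample}(ii) and Lemma \ref{lem:multi}(a), we can embed the $b$ largest color classes of $H_0$ in the sets $W_j\cap\Omega$, with all edges between them blue. Every other color class has size at most $h/b\le\gamma M/2$. Delete from $I$ the home classes of the $W_j$, which make up at most $b$ groups. Also delete the other red neighbors of the $W_j$, of which there are $O(b\eps M)\le\gamma M/2$. At least $q+1-b$ groups retain $\gamma M/2$ vertices each. Placing the remaining color classes in them gives a blue $H_0$ in $\Omega\cap V_B$, a contradiction.
\end{proof}

By Claims \ref{cl:boot} and \ref{cl:nu}, $\Delta^*+\mu(E)=O(\gamma/q)$. Since $\Delta^*\ge0$, Claim \ref{cl:boot} also forces $\nu=q$, so $\Delta\le\Delta^*$. Thus $\mu(V\setminus X)=O(\gamma/q)$, and $qe_R(X,X)\le\int_Sz\le1+O(\gamma/q)$. Index the sets $X_i$ by $1,\dots,q$, allowing empty ones. Then
\[
\sum_i\Big(\mu(X_i)-\frac1q\Big)^2+\sum_{i\ne j}e_R(X_i,X_j)=e_R(X,X)+\sum_ie_B(X_i,X_i)-\frac{2\mu(X)}q+\frac1q=O\Big(\frac\gamma{q^2}\Big).
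\]
As $\gamma=L^{-3}$ is much smaller than $\delta_0/L^2$, this completes the proof of Proposition \ref{prop:stab}.\qed

\section{Proof of Theorem \ref{thm:main}(b)}\label{sec:exact}
Fix a small absolute constant $\delta_0$, take $C$ sufficiently large, and fix an optimal coloring of $K_n$. In this section $o(1)$ refers to $n\to\infty$. By \cite[Lemma 2.1]{FW}, each vertex of an optimal coloring lies in $(1+o(1))\frac tnm(H,n)$ monochromatic copies of $H$. Hence
\begin{equation}\label{eq:vertex}
\text{every vertex lies in at most $(1+o(1))\,t(n/q)^{t-1}$ monochromatic copies of $H$.}
\end{equation}
The cloning argument behind this fact, and the recoloring in Claim \ref{cl:recolor}, are taken from \cite{FW}.

Take $X_1,\dots,X_q$ from Proposition \ref{prop:stab}, and remove from them the vertices in more than $0.01n/q$ miscolored pairs. Afterwards their union $X$ still has $\mu(V\setminus X)\le0.01/q$, and $|\mu(X_i)-1/q|\le0.01/q$. For $y\in V$, let $r_i(y)$ be the fraction of $X_i$ that is red to $y$. Let
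\[
Y=\Big\{y:\sum_ir_i(y)\ge1.3\Big\},\qquad Z_i=\{y\notin Y:r_i(y)>0.9\},\qquad\Gamma=t^2(1.4/q)^s.
\]
The sets $Z_i$ are disjoint and $X_i\subseteq Z_i$. A vertex in $Y$ has red degree at least $1.25/q$ into $X$. A vertex outside $Y$ has red degree at most $1.35/q$, and blue degree at least $1-1.4/q$ into $X$. Let $uu'$ be a critical edge of $H_0$. Then $H_0-uu'$ has a proper $q$-coloring, in which $u$ and $u'$ receive the same color.

\begin{claim}\label{cl:blue}
The sets $Z_i$ partition $V\setminus Y$. For every blue edge $yy'$ inside some $Z_i$, at least $3\Gamma n^{t-2}$ blue copies of $H$ send $u$ to $y$ and $u'$ to $y'$.
\end{claim}
\begin{proof}
Consider any sets $W_j\subseteq X_j$ of measure at least $0.09/q$. Their pairwise red densities sum to $O(\delta)$. Note that $\delta\log(1/\delta)=O(1/L)$ and $h\log(hq)=O(h^2/L)$. So by Lemma \ref{lem:multi}(b), blue complete multipartite graphs with prescribed numbers of vertices in the $W_j$, at most $h$ in total, have density at least $\exp(-O(h^2/L))$. Moreover, every blue copy of $H_0$ outside $Y$ extends to at least $(1-o(1))((1-1.4/q)n)^s$ blue copies of $H$. Since $(q-1.4)/1.4\ge q^{1/10}$ for $q\ge3$, the bound \eqref{eq:s} gives
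\[
\exp(-O(h^2/L))\,(1-1.4/q)^s\ge4\Gamma.
\]

Suppose $y\notin Y$ lies in no $Z_i$. Let $W_j$ be its blue neighborhood in $X_j$, send $u$ to $y$, and embed the color classes of $H_0-u$ in the $W_j$. We find at least $3\Gamma n^{t-1}$ blue copies of $H$ through $y$, contradicting \eqref{eq:vertex}.

Now let $yy'$ be a blue edge in $Z_i$. For $j\ne i$ we have $r_j(y),r_j(y')\le0.4$, so we may take $W_j$ to be the common blue neighborhood of $y$ and $y'$ in $X_j$. Take $W_i=X_i$, and use it for the remaining vertices of the color class of $u$ and $u'$. This gives the second assertion.
\end{proof}

Let $\beta=\sum_ie_B(Z_i,Z_i)$. The next step takes us from errors of constant size to errors that vanish as $n\to\infty$.

\begin{claim}\label{cl:exact}
We have $\beta=o(1)$ and $\mu(Z_i)=1/q+o(1)$ for all $i$.
\end{claim}
\begin{proof}
Let $Z=V\setminus Y$ and $D=1.25/q$. Define a kernel $G$ as follows. It equals $1$ on each $Z_i^2$. Between $Y$ and $X$ it equals $R$, scaled so that every vertex of $Y$ has degree exactly $D$. Elsewhere it vanishes. All degrees $d=d_G$ are at most $D$.

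We have $G\le R$ outside a set of pairs of measure $\beta+1/n$. Choosing a spanning tree of $H$ through each edge in turn, we find that
\[
\tau(H,R)\ge\tau(H,G)-e(H)D^{t-2}(\beta+1/n)\ge\tau(H,G)-\Gamma\beta-o(1).
\]
Claim \ref{cl:blue} gives $\tau(H,B)\ge3\Gamma\beta$. So by \eqref{eq:ub},
\begin{equation}\label{eq:G}
\tau(H,G)+2\Gamma\beta\le q^{1-t}+o(1).
\end{equation}

To bound $\tau(H,G)$ from below, let $J_i=\int_{Z_i}d$, $J=\sum J_i$ and $\pi_i=J_i/J$. Choose $i$ with probability $\pi_i$, and then choose $x_1,\dots,x_h\in Z_i$ independently with density $d/J_i$. Each $x_j$ has density $d/J$ on $Z$, and we write $\E$ for expectation under this density. Lemma \ref{lem:walk}(b) gives $\E\log\phi_G\ge\E\log d$, and convexity gives $\E\log d\ge\log(J/\mu(Z))$. Since $G=1$ on $Z_i^2$, Jensen's inequality yields
\begin{align*}
\log\tau(H,G)&\ge s\,\E\log\phi_G-h\,\E\log d+h\log J+(h-1)\sum_i\pi_i\log\pi_i\\
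&\ge s\log\frac J{\mu(Z)}+h\log\mu(Z)-(h-1)\log q.
\end{align*}
Put $\upsilon=\mu(Y)$ and $\sigma=\sum_i(\mu(Z_i)-\mu(Z)/q)^2$. Both $\upsilon$ and $q\sigma$ are at most $0.01$, and $qJ=\mu(Z)^2+q\sigma+1.25\upsilon$. Using \eqref{eq:s}, we conclude that
\[
\log\big(q^{t-1}\tau(H,G)\big)\ge s\log(1+\upsilon/4+q\sigma)+h\log(1-\upsilon)\ge\upsilon+\sigma.
\]
Together with \eqref{eq:G}, this shows that $\beta$, $\upsilon$ and $\sigma$ are all $o(1)$.
\end{proof}

\begin{claim}
$Y=\varnothing$.
\end{claim}
\begin{proof}
Let $y\in Y$, and let $v$ be one of the $s$ vertices of $H$ outside $H_0$. Each component of $H-v$ contains exactly one neighbor of $v$. Consider a component with $j$ vertices. By Claim \ref{cl:exact}, it has at least $(1.25-o(1))(n/q)^j$ red embeddings that lie inside one of the $Z_i$ and send this neighbor to a red neighbor of $y$. So at least $(1.25-o(1))(n/q)^{t-1}$ red copies of $H$ send $v$ to $y$. Summing over $v$ contradicts \eqref{eq:vertex}, because $s\ge0.9t$.
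\end{proof}

\begin{claim}\label{cl:recolor}
Every $Z_i$ is a red clique.
\end{claim}
\begin{proof}
Recoloring a blue edge inside $Z_i$ destroys at least $3\Gamma n^{t-2}$ blue copies of $H$, by Claim \ref{cl:blue}. Afterwards all red degrees are at most $1.4/q$, so it creates at most $2e(H)(1.4n/q)^{t-2}\le\Gamma n^{t-2}$ red copies. This contradicts optimality.
\end{proof}

The cliques $Z_i$ contain $\sum_it!\binom{|Z_i|}t$ red copies of $H$. By convexity, this is at least the number of monochromatic copies in the Tur\'an coloring, with equality only if the sizes $|Z_i|$ differ by at most one. A red edge between two of the cliques would lie in a further red copy, since $H$ has a leaf. Hence the optimal coloring is the Tur\'an coloring.\qed

\section{Concluding remarks}\label{sec:remarks}
For $H_0=K_k$, Theorem \ref{thm:main} shows that finding the leading constant of the threshold is the same problem as finding $\log c(K_k)$ asymptotically. Up to a factor $1+o(1)$, the threshold does not depend on the shapes of the trees or on where they are attached.

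For sparse $H_0$ we have not determined the threshold, since the error term in Theorem \ref{thm:main}(b) can be much larger than $t_*$. Indeed, Dragani\'c and Sudakov \cite[Theorem 1.8]{DS} proved that $c(H_0)\ge2^{-16Dh}$ if $H_0$ has maximum degree $D$. Our term of order $h^2$ arises because we count $H_0$ through dense graphs that contain it. We expect that this loss can be avoided.

\begin{conj}
For every $k\ge4$ there is a constant $C_k$ such that, in the setting of Theorem \ref{thm:main}, $H$ is a bonbon whenever $t\ge C_k\log(1/c(H_0))$.
\end{conj}

Finally, we have only considered two colors. The three-color theorem of \cite{FW} depends on an unproved hypothesis about the growth of Ramsey numbers. It would be interesting to remove that hypothesis, and to extend the theorem from pendant edges to trees.

\end{document}
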